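\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{{\bf P}}
\newcommand{\CC}{{\bf C}}
\newcommand{\OO}{{\cal O}}
\newcommand{\Mb}{\overline{\cal M}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\done}{\hfill$\Box$\par\medskip}
\begin{document}

\begin{center}
{\Large\bf Mukai Flops, a Quarter Turn, and Ruan Cohomology}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{120mm}
\begin{center}{\bf Abstract}\end{center}
We give a short proof of the theorem of Hu and Zhang that Mukai flops
preserve the cohomology ring and Ruan cohomology. A quarter turn of
orthonormal pairs of vectors defines a homeomorphism between the two
sides of the flop. The quantum corrections are zero because the Euler
sequence gives the obstruction bundle a section without zeros. The proof
uses no localization, no deformation of the flop and no degeneration.

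\medskip
{\bf AMS Classification:} Primary 14N35, Secondary 14E05, 53D45.
\end{minipage}
\end{center}

\section{Introduction}

Which geometric operations preserve quantum cohomology? Li and Ruan
\cite{LR} showed that flops of threefolds do. Such a flop may change the
cup product, but the change is cancelled by the contribution of the
flopped curves. Ruan \cite{R} therefore introduced a ring in which the cup
product is corrected by exceptional curves only. His {\bf cohomological
minimal model conjecture} predicts that this ring is the same for
K-equivalent manifolds, that is, for birational manifolds whose canonical
divisors agree on a common resolution. In higher dimensions a basic test
is the following transformation, due to Mukai \cite{M}.

\head{Definition:} Let $X,X'$ be complex projective manifolds of dimension
$2n$. Let $Z\cong\PP^n$ be a submanifold of $X$ with normal bundle $T^*Z$,
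and let $Z'\cong(\PP^n)^*$ be a submanifold of $X'$. A birational map
$\pi:X\dashrightarrow X'$ is a {\bf Mukai flop} if
$\pi=\phi'\circ\phi^{-1}$, where
$$
X\stackrel{\phi}{\longleftarrow}Y\stackrel{\phi'}{\longrightarrow}X'
$$
are the blowups along $Z$ and $Z'$, and their common exceptional divisor
$E=\PP(T^*Z)$ is the incidence variety in $Z\times Z'$, mapped to $Z$ and
$Z'$ by the two projections.

\medskip
Our purpose is to give a simpler proof of the main theorem of \cite{HZ}.

\head{Theorem (Hu--Zhang):} {\it If a sequence of Mukai flops leads from
$X$ to $X'$, then the cohomology rings of $X$ and $X'$ are isomorphic, and
so are their Ruan cohomology rings.}

\medskip
Hu and Zhang define a linear map on homology by correcting
$\phi'_*\phi^*$. They show that it is bijective using the blowup formula
and Borel--Moore homology, and they check multiplicativity in four cases.
They then compute the quantum corrections by torus localization. Lee, Lin
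and Wang \cite[\S 6]{LLW} found another route, which extends Huybrechts'
approach \cite{Huy} to the hyperk\"ahler case. They realize a local model of
the flop as a slice of an ordinary flop, deform it to an isomorphism, and
then pass from the local model to $X$; see also \cite[\S\S 4--5]{FW}.
Combined with a degeneration analysis, this proves more than the theorem
above: Mukai flops over any base preserve the diffeomorphism type and the
full Gromov--Witten theory.

The proof given here works on $X$ itself and rests on two observations.
\begin{enumerate}
\item The normal circle bundle of $E$ consists of orthonormal pairs
$(u,v)$ in $\CC^{n+1}$, taken up to a common phase. To obtain $X$ one
remembers only the line $\CC u$, and to obtain $X'$ only the line $\CC v$.
A rotation through a right angle exchanges these lines. So $X$ and $X'$ are
homeomorphic, and no product has to be computed.
\item For every nonconstant stable map $f:C\to Z$, the Euler sequence
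embeds $H^0(C,\OO_C)=\CC$ in $H^1(C,f^*T^*Z)$. So the obstruction bundle
has zero Euler class, and no integral has to be computed.
\end{enumerate}

Both have antecedents. The rotation is the geodesic flow of $\PP^n$, and
cutting this flow off in the radial direction is how Seidel \cite{S}
defines the twist along a Lagrangian $\PP^n$. Our homeomorphism is half of
such a twist. A parallel relation between Mukai flops and twists in derived
categories is proved in \cite{ADM}. The embedding in the second observation
appears in \cite{HZ} for torus-invariant covers of lines, where it supplies
a zero weight. We only add that it exists on the whole moduli space, so
that localization is unnecessary. That a trivial factor in the obstructions
forces vanishing is a familiar principle for manifolds with holomorphic
$2$-forms \cite{KL,L}.

Section 2 recalls Ruan cohomology. Ordinary cohomology is treated in
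Section 3 (Theorem 3.1), and Ruan cohomology in Section 4 (Theorem 4.5).

\section{Ruan Cohomology}

We state Ruan's definition for a Mukai flop $\pi:X\dashrightarrow X'$. The
exceptional curves are the curves in $Z$. Their classes are the multiples
$d\ell$, $d>0$, of the class $\ell$ of a line, and $\ell\neq0$ because $X$
is projective. For $\alpha,\beta,\gamma\in H^*(X,\CC)$, let
$$
\Psi^X_{d\ell}(\alpha,\beta,\gamma)=
\int_{[\Mb_{0,3}(X,d\ell)]^{\rm vir}}
ev_1^*\alpha\cup ev_2^*\beta\cup ev_3^*\gamma
$$
be the genus zero Gromov--Witten invariant.

\head{Definition 2.1:} The {\bf Ruan cohomology} $RH^*_\pi(X,\CC)$ is the
space $H^*(X,\CC)$ with the product $*_\pi$ determined by
\begin{equation}\label{ruan}
\int_X(\alpha*_\pi\beta)\cup\gamma=\int_X\alpha\cup\beta\cup\gamma
+\Big(\sum_{d>0}\Psi^X_{d\ell}(\alpha,\beta,\gamma)\,q^d\Big)\Big|_{q=-1}.
\end{equation}
The value at $q=-1$ is understood by analytic continuation. We shall see
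that the series is identically zero.

\medskip
A sequence of Mukai flops is a chain
$X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_m=X'$ of
Mukai flops between projective manifolds. As in \cite{HZ}, the corrections
come from the curves in a flopped projective space. Each step thus has a
Ruan ring on either side, and the theorem says that all these rings are
isomorphic.

\section{Isomorphism of ordinary cohomology}

We first describe a neighborhood of $E$. Give $V=\CC^{n+1}$ its standard
Hermitian product. The points of $Z$ are the lines $P\subset V$, the points
of $Z'$ are the hyperplanes $L\subset V$, and $E=\{(P,L):P\subset L\}$. The
normal bundle $N$ of $E$ in $Y$ is the tautological line bundle of
$\PP(T^*Z)$, so
\begin{equation}\label{normal}
N_{(P,L)}=\Hom(V/L,P)\subset\Hom(V/P,P)=T^*_PZ .
\end{equation}
The unit vectors of this line are the matrices $uv^*$, where $u,v$ are unit
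column vectors with $P=\CC u$ and $L=v^\perp$. The condition $P\subset L$
says that $u\perp v$. Hence the unit circle bundle of $N$ is
$$
S=\{(u,v):|u|=|v|=1,\ u\perp v\}\big/
\big((u,v)\sim(\lambda u,\lambda v),\ |\lambda|=1\big).
$$

Identify a closed $C^\infty$ tubular neighborhood of $E$ with the unit disc
bundle of $N$. Replace it by the collar $S\times[0,1]$, using the polar
coordinates $([u,v],r)\mapsto r\,uv^*$. This cuts $Y$ open along $E$ and
gives a compact manifold $W$ with interior $Y-E$ and boundary
$S\times\{0\}$. Composing the natural map $W\to Y$ with $\phi$ and $\phi'$,
we get continuous surjections
$$
a:W\to X,\qquad a':W\to X'.
$$
They map the interior of $W$ bijectively onto $X-Z$ and $X'-Z'$. On the
boundary they are given by
\begin{equation}\label{boundary}
a([u,v],0)=\CC u\in Z,\qquad a'([u,v],0)=v^\perp\in Z'.
\end{equation}

\head{Theorem 3.1:} {\it Manifolds $X,X'$ joined by a sequence of Mukai
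flops are homeomorphic. In particular, their graded cohomology rings are
isomorphic, with any coefficients.}

\head{Proof:} It suffices to treat one flop. For $0\le t\le1$, put
$$
R_t[u,v]=\big[\sqrt{1-t^2}\,u-tv,\ \ tu+\sqrt{1-t^2}\,v\big].
$$
This rotation preserves orthonormality and commutes with multiplication by
$\lambda$, so it is a homeomorphism of $S$. We have $R_0={\rm id}$ and
$R_1[u,v]=[-v,u]$. Define a homeomorphism $R:W\to W$ by
$R(s,r)=(R_{1-r}s,r)$ on the collar and by the identity elsewhere. By
(\ref{boundary}),
$$
a'R([u,v],0)=u^\perp .
$$
Since $u^\perp$ and $\CC u$ determine each other, $a'R$ and $a$ have the
same fibers. Both are quotient maps, being continuous surjections between
compact Hausdorff spaces. Hence there is a homeomorphism $F:X\to X'$ with
$Fa=a'R$.
\done

The next remark is not needed for the main theorem. It shows that the
explicit form of the isomorphism can also be recovered.

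\head{Remark 3.2:} For one flop and $\alpha\in H_k(X)$, we have
$$
F_*\alpha=\phi'_*\phi^*\alpha+(\alpha\cdot Z)[Z'],
$$
where the last term occurs only for $k=2n$. This is the correspondence of
\cite{LLW} and, up to the sign of the last term, the map $T$ of \cite{HZ}.

Indeed, shrinking the angle of rotation gives a homotopy between
$(a,a'R)$ and $(a,a')$ as maps of pairs
$(W,\partial W)\to(X\times X',Z\times Z')$. So the class of the graph of
$F$ is $(\phi,\phi')_*[Y]+c\,[Z\times Z']$ for some integer $c$. To find
$c$, apply this correspondence to $[Z]$. The map $F|_Z:P\mapsto P^\perp$ is
antiholomorphic, so $F_*[Z]=(-1)^n[Z']$. By \cite[Proposition 6.7(a)]{F},
$\phi^*[Z]$ is the image of $c_{n-1}(Q)\cap[E]$, where
$Q=(\phi|_E)^*T^*Z/N$. By (\ref{normal}), $Q$ restricts to the cotangent
bundle on each fiber $\PP^{n-1}$ of $E\to Z'$. Hence
$\phi'_*\phi^*[Z]=(-1)^{n-1}n[Z']$. Finally $Z\cdot Z=(-1)^n(n+1)$. Thus
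$1=-n+c(n+1)$, and $c=1$.

\section{Isomorphism of Ruan Cohomology}

We now show that the correction term in (\ref{ruan}) is zero.

\subsection{The invariants}

For a moduli space of stable maps, let $\rho$ denote the projection from
the universal curve and $ev$ the universal map. We need only the following
standard property of the virtual class. It is the formula of
\cite[\S 7]{BF} for smooth moduli spaces, applied to the obstruction theory
of \cite{B}.

\head{Proposition 4.1 (\cite{B,BF}):} {\it If $\Mb=\Mb_{0,3}(X,A)$ is
smooth over the stack of prestable marked curves, then $R^1\rho_*ev^*TX$ is
a vector bundle and
$[\Mb]^{\rm vir}=c_{\rm top}(R^1\rho_*ev^*TX)\cap[\Mb]$.}

\medskip
The vanishing theorem to be proved is the following.

\head{Theorem 4.2:} {\it For a Mukai flop $X\dashrightarrow X'$ and every
$d>0$, we have $[\Mb_{0,3}(X,d\ell)]^{\rm vir}=0$.}

\subsection{Exceptional curves and the normal bundle}

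The first lemma shows that no curve outside $Z$ contributes.

\head{Lemma 4.3:} {\it Every stable map to $X$ of class $d\ell$, $d>0$, has
its image in $Z$.}

\head{Proof:} Choose ample rational classes $H$ on $X$ and $H'$ on $X'$
that have degree $1$ on the lines of $Z$ and $Z'$. By (\ref{normal}),
$N=\OO(-1,-1)|_E$. So the class $\phi^*H+\phi'^*H'+[E]$ restricts to zero
on $E$. Since $Y/E=X/Z$ as topological spaces, this class equals
$\phi^*\eta$ for some $\eta\in H^2(X,{\bf Q})$ with $\eta|_Z=0$. If
$B\not\subset Z$ is an irreducible curve with proper transform $\tilde B$,
then
$$
\eta\cdot B=H\cdot B+\phi'^*H'\cdot\tilde B+E\cdot\tilde B
\ \ge\ H\cdot B>0 .
$$
But $\eta$ vanishes on $d\ell$ and on all curves in $Z$. So the image of
the stable map, which is a connected curve, has no such component $B$.
\done

\head{Lemma 4.4:} {\it For $d>0$, the sheaf $U=R^1\rho_*ev^*T^*Z$ on
$\Mb_{g,k}(Z,d)$ is a vector bundle with a nowhere vanishing section.
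Moreover $H^0(C,f^*T^*Z)=0$ for every stable map $f:C\to Z$ in this space.}

\head{Proof:} A section of $f^*\OO(-1)\subset V\otimes\OO_C$ is a constant
vector lying on all the lines $f(x)$, $x\in C$. It is zero because $f$ is
not constant. The Euler sequence
$$
0\longrightarrow T^*Z\longrightarrow\OO(-1)^{\oplus(n+1)}
\longrightarrow\OO\longrightarrow0
$$
therefore gives $H^0(C,f^*T^*Z)=0$ and an injection
\begin{equation}\label{inj}
\CC=H^0(C,\OO_C)\hookrightarrow H^1(C,f^*T^*Z).
\end{equation}
By cohomology and base change, $U$ is a vector bundle with fibers
$H^1(C,f^*T^*Z)$. The Euler sequence, pulled back to the universal curve,
has a connecting homomorphism $\OO=\rho_*\OO\to U$. On each fiber this is
(\ref{inj}), so the image of $1$ vanishes nowhere.
\done

In particular $c_{\rm top}(U)=0$ in every genus, which implies
\cite[Theorem 4.3]{HZ}.

\subsection{Proof of the vanishing theorem}

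\head{Proof of Theorem 4.2:} For a genus zero stable map $f:C\to Z=\PP^n$
we have $H^1(C,f^*TZ)=0$. So $\Mb=\Mb_{0,3}(Z,d)$ is smooth over the smooth
stack of prestable marked curves. It is a closed substack of
$\Mb_{0,3}(X,d\ell)$, and by Lemma 4.3 the two stacks have the same points.
They also have the same tangent spaces, because the normal component of a
first order deformation of $(C,f)$ in $X$ lies in $H^0(C,f^*T^*Z)=0$. Since
$\Mb$ is smooth, the two stacks are equal.

The normal sequence $0\to TZ\to TX|_Z\to T^*Z\to0$ and the vanishing of
$H^1(C,f^*TZ)$ give $R^1\rho_*ev^*TX\cong U$. By Proposition 4.1 and
Lemma 4.4,
$$
[\Mb_{0,3}(X,d\ell)]^{\rm vir}=c_{\rm top}(U)\cap[\Mb]=0 .
$$
\done

\head{Theorem 4.5:} {\it Projective manifolds joined by a sequence of Mukai
flops have isomorphic Ruan cohomology rings.}

\head{Proof:} Let $\pi:X\dashrightarrow X'$ be one flop. Its inverse is
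also a Mukai flop. By Theorem 4.2 and (\ref{ruan}), both $*_\pi$ and
$*_{\pi^{-1}}$ are the cup product. Theorem 3.1 now gives ring isomorphisms
$$
RH^*_\pi(X,\CC)=H^*(X,\CC)\cong H^*(X',\CC)=RH^*_{\pi^{-1}}(X',\CC).
$$
Along a sequence, each Ruan ring is the ordinary cohomology ring of its
manifold, so these isomorphisms can be composed.
\done

Theorems 3.1 and 4.5 together are the theorem of the introduction.

\head{Corollary 4.6:} {\it Every Mukai flop satisfies Ruan's cohomological
minimal model conjecture, and the isomorphism is induced by a
homeomorphism.}

\begin{thebibliography}{ADM}

\bibitem[ADM]{ADM} N. Addington, W. Donovan and C. Meachan, {\it Mukai
flops and P-twists}, arXiv:1507.02595.

\bibitem[B]{B} K. Behrend, {\it Gromov--Witten invariants in algebraic
geometry}, Invent. Math. 127 (1997), 601--617.

\bibitem[BF]{BF} K. Behrend and B. Fantechi, {\it The intrinsic normal
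cone}, Invent. Math. 128 (1997), 45--88.

\bibitem[FW]{FW} B. Fu and C.-L. Wang, {\it Motivic and quantum invariance
under stratified Mukai flops}, arXiv:0801.3551.

\bibitem[F]{F} W. Fulton, {\it Intersection Theory}, Springer, 1984.

\bibitem[HZ]{HZ} J. Hu and W. Zhang, {\it Mukai flop and Ruan cohomology},
arXiv:math/0302022.

\bibitem[Huy]{Huy} D. Huybrechts, {\it Birational symplectic manifolds and
their deformations}, J. Differential Geom. 45 (1997), 488--513.

\bibitem[KL]{KL} Y.-H. Kiem and J. Li, {\it Gromov--Witten invariants of
varieties with holomorphic 2-forms}, arXiv:0707.2986.

\bibitem[L]{L} J. Lee, {\it Holomorphic 2-forms and vanishing theorems for
Gromov--Witten invariants}, arXiv:math/0610782.

\bibitem[LLW]{LLW} Y.-P. Lee, H.-W. Lin and C.-L. Wang, {\it Flops,
motives, and invariance of quantum rings}, Ann. of Math. 172 (2010),
243--290.

\bibitem[LR]{LR} A.-M. Li and Y. Ruan, {\it Symplectic surgery and
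Gromov--Witten invariants of Calabi--Yau 3-folds}, Invent. Math. 145
(2001), 151--218.

\bibitem[M]{M} S. Mukai, {\it Symplectic structure of the moduli space of
sheaves on an abelian or K3 surface}, Invent. Math. 77 (1984), 101--116.

\bibitem[R]{R} Y. Ruan, {\it The cohomology ring of crepant resolutions of
orbifolds}, Contemp. Math. 403 (2006), 117--126.

\bibitem[S]{S} P. Seidel, {\it Graded Lagrangian submanifolds}, Bull. Soc.
Math. France 128 (2000), 103--149.

\end{thebibliography}

\end{document}
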